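\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\T}{\top}
\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\gammav}{\boldsymbol{\gamma}}

\title{An Elementary Proof of Strong Gaussian Approximation\\ for Sums of Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the strong Gaussian approximation theorem of Buzun, Shvetsov and Dylov for sums of $n$ independent sub-Gaussian vectors in $\R^p$. An exact resampling identity with a bounded weight takes the place of truncation, Hermite expansions, hypercontractivity and Rosenthal's inequality. The proof also lowers the dimension factor in the theorem from $p^{3/2}$ to $p$, under a weaker assumption.
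\end{abstract}

\section{Introduction}

A strong approximation places a sum $\xiv=\sum_{i=1}^n\xiv_i$ of independent random vectors in $\R^p$ and a Gaussian vector $\gammav$ on one probability space, so that their values are close. Its usefulness in statistics depends on how the error grows with $p$. The bound in \cite{Zai13}, which treats all partial sums together, carries a power of $p$ above five. In contrast, the distributions of $\xiv$ and $\gammav$ typically differ on convex sets by at most $O(p^{7/4}/\sqrt n)$ \cite{Bentkus}.

Buzun, Shvetsov and Dylov \cite[Theorem 2.1]{BSD} obtained a coupling of the full sum with a small power of $p$. For a sum with covariance $\Sigma$ and sub-Gaussian summands with parameter $\nu_0$, their theorem reads
\begin{equation}\label{bsd}
\P\Bigl(\|\xiv-\gammav\|>C(n,p)\,\|\Sigma\|^{1/2}e^{t/\log(np)}\Bigr)\le e^{-t},
\end{equation}
where
\begin{equation}\label{bsdconst}
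C(n,p)=C\nu_0^2\,\frac{p\log^{3/2}(np)}{\sqrt n}+5\nu_0^3\,\frac{p^{3/2}\log(np)\log(2n)}{\sqrt n}.
\end{equation}
Their proof bounds a Wasserstein distance $W_L$ along the Ornstein--Uhlenbeck flow. It truncates the increments of an exchangeable pair and expands the velocity of the flow in Hermite polynomials. The series is then controlled by hypercontractivity, a Hilbert space Rosenthal inequality and a deviation bound for sub-Gaussian norms.

Here we prove \eqref{bsd} without these tools. We write the velocity as the conditional expectation of a finite sum in which each increment is multiplied by a hyperbolic tangent. The mean value theorem and an elementary bound on a moment generating function then finish the proof. The second term of \eqref{bsdconst} turns out to be unnecessary.

\paragraph*{Related work.}
Bounding a transport distance by the integrated speed of the flow goes back to Otto and Villani \cite{OV}; the version for $W_L$ is in \cite{LNP}. Bonis \cite{Bonis} had the idea of adding to the velocity a conditionally centered term built from a resampled sum, and refined it in \cite{Bonis2}. This is the basis of \cite{BSD}, and we keep this general plan. Fang and Koike \cite{FK} developed it for exchangeable pairs with explicit dependence on $L$. For real sub-exponential summands they obtain the order $L/\sqrt n+L^{5/2}/n$, with no factor $\log n$. Zhang and Xie \cite{ZX} formulate the argument for antisymmetric Stein couplings.

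Among recent works, Fang, Su, Wang and Wang \cite{FSWW} reach the rate $p/\sqrt n$ in $W_L$ under moment assumptions, with an unspecified dependence on $L$. They use the F\"ollmer process and Bessel's inequality; the Cauchy--Schwarz step in our Lemma~\ref{mean} is the scalar form of their Bessel step. Fang, Koike and Su \cite{FKS} treat martingales by Lindeberg swapping, and get the rate $\log n/\sqrt n$ when each increment has covariance bounded below. Both proofs pass through a truncated Hermite expansion. See also \cite{Ruan} for coordinatewise bounds and \cite{Rio,LA} for couplings on the real line.

Our contribution is the identity in Lemma~\ref{identity} and its use in place of that expansion. It applies Stein's antisymmetry principle \cite{Stein} to a move that changes a summand and the Gaussian noise together. The move is weighted by Barker's acceptance probability \cite{Barker} from Monte Carlo simulation.

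\section{Main result}

Let $\xiv_1,\dots,\xiv_n$ be independent centered random vectors in $\R^p$ whose sum $\xiv$ has an invertible covariance matrix $\Sigma$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|U\|_q=(\E\|U\|^q)^{1/q}$ for a random vector $U$. The letter $C$ denotes absolute constants that may change from line to line. The sub-Gaussian condition of \cite{BSD}, with parameters $\nu_0,\mathtt g>0$, is
\begin{equation}\label{subg}
\log\E\exp\Bigl(\frac{\sqrt n}{\nu_0}\,\lambda^\T\Sigma^{-1/2}\xiv_i\Bigr)\le\frac{\|\lambda\|^2}{2}
\qquad\text{for all $i$ and all }\lambda\in\R^p\text{ with }\|\lambda\|\le\mathtt g .
\end{equation}

\begin{theorem}\label{main}
Let $np\ge2$, and let \eqref{subg} hold with $\mathtt g\ge1$. On an extension of the probability space there is a vector $\gammav\sim\ND(0,\Sigma)$ such that, for all $t\ge0$,
\[
\P\Bigl(\|\xiv-\gammav\|>C\nu_0^2\,\frac{p\log(np)}{\sqrt n}\,\|\Sigma\|^{1/2}e^{t/\log(np)}\Bigr)\le e^{-t}.
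\]
\end{theorem}

\noindent\emph{Summary of the proof:} We normalize the sum and rotate it into an independent standard Gaussian vector $Z$.
\begin{itemize}
\item The distance to the Gaussian law changes no faster than the norm of the velocity conditioned on the current position (Lemma~\ref{speed}).
\item Inside this conditional expectation, each summand may be replaced by its resampling increment times a hyperbolic tangent (Lemma~\ref{identity}).
\item Given $Z$, the new summands are independent. Their total mean nearly cancels the Gaussian part of the velocity (Lemma~\ref{mean}), and their fluctuation is small (Lemma~\ref{fluct}). Integration over the angle and Markov's inequality give the result.
\end{itemize}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 2.1]{BSD}. That theorem assumes $0.3\,\mathtt g\ge\sqrt p$, which implies $\mathtt g\ge1$, and it needs $np\ge2$ for $t/\log(np)$ to be defined. Since $\log(np)\le\log^{3/2}(np)/\sqrt{\log2}$, the first term of \eqref{bsdconst} alone dominates our factor.
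\end{remark}

\section{Approximation in probability}

For $L\ge2$ and random vectors $U,U'$ with finite $L$-th moments, the Wasserstein distance $W_L(U,U')$ is the infimum of $\|U-U'\|_L$ over all couplings of their laws. We use only two facts from optimal transport: the infimum is attained, and $W_L$ satisfies the triangle inequality \cite[Chapters 4 and 6]{Villani}. For an optimal coupling of $\xiv$ and $\gammav$, Markov's inequality gives
\begin{equation}\label{markov}
\P\bigl(\|\xiv-\gammav\|>\Delta\bigr)\le\bigl(W_L(\xiv,\gammav)/\Delta\bigr)^L\qquad\text{for all }\Delta>0 .
\end{equation}
It therefore suffices to estimate $W_L(\xiv,\gammav)$.

\subsection{One dimensional example}

This example only motivates the construction. Let $X=\pm1$ with equal probabilities, and let $Z\sim\ND(0,1)$ be independent of $X$. Bayes' formula gives
\[
\E[X\mid X+\sigma Z=y]=\tanh(y/\sigma^2).
\]
So for a two-point law the conditional mean is explicit and bounded, and there is no need to expand it in a series. An arbitrary summand has a two-point conditional law once we reveal the unordered pair formed by it and an independent copy. Lemma~\ref{identity} is the formula that this suggests.

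\subsection{Multidimensional case}

From now on $p\ge1$ and $L\ge2$ are arbitrary, and \eqref{subg} holds with $\mathtt g\ge1$. Put $X_i=\Sigma^{-1/2}\xiv_i$ and $S=\sum_iX_i$. By \eqref{subg}, all moments of $S$ are finite. Take $Z\sim\ND(0,I)$ independent of $(X_i)$, and for $0\le\theta\le\pi/2$ define
\[
Y_\theta=S\cos\theta+Z\sin\theta,\qquad \dot Y_\theta=Z\cos\theta-S\sin\theta .
\]
This is the Ornstein--Uhlenbeck interpolation at time $-\log\cos\theta$. The first lemma is known \cite{OV,LNP}. We prove it by differentiating the distance, in the spirit of \cite[Section 8.4]{AGS}, so that no flow has to be constructed.

\begin{lemma}\label{speed}
The function $w(\theta)=W_L(Y_\theta,Z)$ is Lipschitz, and for almost every $\theta$
\[
|w'(\theta)|\le\bigl\|\E[\dot Y_\theta\mid Y_\theta]\bigr\|_L .
\]
\end{lemma}

\begin{proof}
The triangle inequality gives $|w(s)-w(\theta)|\le|s-\theta|(\|S\|_L+\|Z\|_L)$. Fix an interior point $\theta$ at which $w$ is differentiable. If $w(\theta)=0$, then $w'(\theta)=0$ because $w\ge0$. So assume $w(\theta)>0$.

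Take an optimal coupling $(Y_\theta,G)$ with $G\sim\ND(0,I)$, drawing $G$ conditionally independently of $(S,Z)$ given $Y_\theta$. The function $s\mapsto\E\|Y_s-G\|^L-w(s)^L$ is nonnegative and vanishes at $\theta$, so its derivative there is zero. Differentiating under the expectation, with $L(\|S\|+\|Z\|+\|G\|)^L$ as a dominating function, we get
\[
w(\theta)^{L-1}w'(\theta)=\E\bigl[\|Y_\theta-G\|^{L-2}(Y_\theta-G)^\T\dot Y_\theta\bigr].
\]
By conditional independence, $\dot Y_\theta$ may be replaced here by $\E[\dot Y_\theta\mid Y_\theta]$. H\"older's inequality then bounds the modulus of the right side by $w(\theta)^{L-1}\|\E[\dot Y_\theta\mid Y_\theta]\|_L$.
\end{proof}

Fix $\theta\in(0,\pi/2)$ and put $\sigma=\tan\theta$. Let $(X_i')$ be a copy of $(X_i)$, independent of $(X_i)$ and $Z$. Define
\[
D_i=X_i'-X_i,\qquad u_i=\frac{D_i^\T Z}{2\sigma},\qquad v_i=\frac{\|D_i\|^2}{4\sigma^2},\qquad T_i=\tanh(u_i-v_i).
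\]

\begin{lemma}\label{identity}
For every $i$, we have $\E[X_i\mid Y_\theta]=\E[D_iT_i\mid Y_\theta]$.
\end{lemma}

\begin{proof}
Let $\mu$ be the product of the law of $(X_k,X_k')_{k\le n}$ and Lebesgue measure in the variable $Z$. The joint law of all the variables is $\varphi(Z)\,d\mu$, where $\varphi$ is the standard Gaussian density. Consider the map that swaps $X_i$ with $X_i'$ and replaces $Z$ by $Z'=Z-D_i/\sigma$. It preserves $\mu$ and $Y_\theta=(S+\sigma Z)\cos\theta$, changes the sign of $D_i$, and interchanges $Z$ and $Z'$. Since $\varphi(Z')/\varphi(Z)=e^{2(u_i-v_i)}$, it also preserves
\[
(1+T_i)\,\varphi(Z)=\frac{2\varphi(Z)\varphi(Z')}{\varphi(Z)+\varphi(Z')} .
\]
Hence, for bounded measurable $f$, the expectation $\E[D_i(1+T_i)f(Y_\theta)]$ equals its own negative and is zero. Finally, $\E[D_if(Y_\theta)]=-\E[X_if(Y_\theta)]$, because $X_i'$ is centered and independent of $Y_\theta$.
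\end{proof}

Let $\E_Z$ denote expectation with $Z$ held fixed, and put
\[
V_i=D_iT_i\sin\theta,\qquad B=\sum_i\E_ZV_i-Z\cos\theta,\qquad F=\sum_i(V_i-\E_ZV_i).
\]
Lemma~\ref{identity} gives $\E[\dot Y_\theta\mid Y_\theta]=-\E[B+F\mid Y_\theta]$. By Jensen's inequality,
\begin{equation}\label{split}
\bigl\|\E[\dot Y_\theta\mid Y_\theta]\bigr\|_L\le\|B\|_L+\|F\|_L .
\end{equation}

To estimate these two terms we need a few elementary bounds. Set
\[
a=\frac{\nu_0}{\sqrt n},\qquad R_i=|D_i^\T Z|+\|D_i\|,\qquad \rho=a(\|Z\|+\sqrt p),\qquad \delta=a\sqrt{p+L}.
\]
Since $|\tanh x|\le\min(1,|x|)$, and $v_i\le\sqrt{v_i}$ unless $v_i>1$,
\begin{equation}\label{tanh}
|\tanh x|\le\min(1,|u_i|+\sqrt{v_i})\le\min(1,R_i/\sigma)\qquad\text{whenever }|x|\le|u_i|+v_i .
\end{equation}
Let $h$ be a unit vector. Expanding \eqref{subg} at $\lambda=0$ gives $\E(h^\T X_i)^2\le a^2$, and summing over $i$ shows that $\nu_0\ge1$. Taking $\lambda=\pm h$ in \eqref{subg} gives
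\begin{equation}\label{exp}
\E e^{|h^\T D_i|/a}\le2e,\qquad\text{and hence}\qquad\|h^\T D_i\|_6\le Ca .
\end{equation}
For any random vector $U$ in $\R^p$ and $q\ge2$, Minkowski's inequality for $\sum_jU_j^2$ gives
\begin{equation}\label{coord}
\|U\|_q\le\sqrt p\,\max_j\|U_j\|_q .
\end{equation}
From \eqref{exp}, \eqref{coord} and $\E\|Z\|^{2k}=p(p+2)\cdots(p+2k-2)\le(p+2k)^k$, we obtain
\begin{equation}\label{moments}
(\E_ZR_i^6)^{1/6}\le C\rho,\qquad \|\rho\|_{3L}\le C\delta .
\end{equation}

\begin{lemma}\label{mean}
$\|B\|_L\le C\sqrt n\,\min(\delta,\delta^3/\theta^2)$.
\end{lemma}

\begin{proof}
Put $r_i=\sigma\bigl(\tanh(u_i-v_i)-\tanh(-v_i)-u_i\bigr)$. The law of $D_i$ is symmetric, so $\E[D_i\tanh v_i]=0$. Also $\sum_i\E D_iD_i^\T=2I$, so $\sum_i\E_Z[\sigma u_iD_i]=Z$. Therefore
\[
B=\cos\theta\sum_i\E_Z[r_iD_i].
\]
By the mean value theorem, $r_i=-\sigma u_i\tanh^2x$ for some $x$ with $|x|\le|u_i|+v_i$. Thus $|r_i|\le\min(R_i,R_i^3/\sigma^2)$ by \eqref{tanh}. For every unit vector $h$, the Cauchy--Schwarz inequality and \eqref{moments} give
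\[
|h^\T B|^2\le\Bigl(\sum_i\E(h^\T D_i)^2\Bigr)\Bigl(\sum_i\E_Zr_i^2\Bigr)=2\sum_i\E_Zr_i^2\le Cn\min(\rho^2,\rho^6/\sigma^4).
\]
Hence $\|B\|\le C\sqrt n\min(\rho,\rho^3/\sigma^2)$. Take $L$-th moments, and use \eqref{moments} and $\sigma\ge\theta$.
\end{proof}

The fluctuation is handled by the usual proof of Bernstein's inequality.

\begin{lemma}\label{fluct}
$\|F\|_L\le C\nu_0\delta\sqrt{pL}$.
\end{lemma}

\begin{proof}
Fix a coordinate $j$. By \eqref{tanh}, $|V_{ij}|\le|D_{ij}|\min(1,R_i)$. So for $|s|\le1/(2a)$,
\[
\E_Z\bigl[V_{ij}^2e^{|sV_{ij}|}\bigr]
\le\E_Z\bigl[R_i^2D_{ij}^2e^{|D_{ij}|/(2a)}\bigr]
\le Ca^2\,\E_Z\bigl[R_i^2e^{2|D_{ij}|/(3a)}\bigr]
\le Ca^2\rho^2 .
\]
The last step uses H\"older's inequality with exponents $3$ and $3/2$, together with \eqref{moments} and \eqref{exp}. From $e^x\le1+x+x^2e^{|x|}$ we get $\E_Ze^{sV_{ij}}\le\exp(s\E_ZV_{ij}+Cs^2a^2\rho^2)$. The $V_i$ are independent given $Z$, and $na^2=\nu_0^2$, so
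\[
\E_Ze^{sF_j}\le\exp(Cs^2\nu_0^2\rho^2),\qquad|s|\le1/(2a).
\]
Apply this with $s=\pm L/m$, where $m=2aL+\nu_0\rho\sqrt L$ depends only on $Z$. Since $|x|^L\le e^{Lx}+e^{-Lx}$, we obtain $\E_Z|F_j/m|^L\le2e^{CL}$. Hence
\[
\|F_j\|_L\le C\|m\|_L\le C\nu_0\delta\sqrt L,
\]
by \eqref{moments} and $a\sqrt L\le\delta\le\nu_0\delta$. Now use \eqref{coord}.
\end{proof}

\begin{theorem}\label{wass}
Let \eqref{subg} hold with $\mathtt g\ge1$, and let $\gammav\sim\ND(0,\Sigma)$. For every $L\ge2$,
\[
W_L(\xiv,\gammav)\le C\nu_0^2\,\|\Sigma\|^{1/2}\sqrt{\frac{pL(p+L)}{n}} .
\]
\end{theorem}

\begin{proof}
We have $w(0)=W_L(S,Z)$ and $w(\pi/2)=0$. Lemma~\ref{speed}, inequality \eqref{split} and the last two lemmas give
\[
W_L(S,Z)\le C\nu_0\delta\sqrt{pL}+C\sqrt n\int_0^\infty\min(\delta,\delta^3/\theta^2)\,d\theta .
\]
The integral equals $2\delta^2$, and $\sqrt n\,\delta=\nu_0\sqrt{p+L}\le\nu_0\sqrt{2pL}$. So $W_L(S,Z)\le C\nu_0\delta\sqrt{pL}$. Multiplying both vectors by $\Sigma^{1/2}$ gives the claim.
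\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $L=3\log(np)\ge3\log2>2$, and couple $\gammav$ with $\xiv$ optimally for $W_L$. Since $p+L\le2pL$, Theorem~\ref{wass} gives
\[
W_L(\xiv,\gammav)\le\Delta_0:=C\nu_0^2\,\frac{p\log(np)}{\sqrt n}\,\|\Sigma\|^{1/2}.
\]
For every $t\ge0$, inequality \eqref{markov} with $\Delta=\Delta_0e^{t/\log(np)}$ bounds the probability in the theorem by $e^{-3t}\le e^{-t}$.
\end{proof}

\begin{remark}
The two bounds in \eqref{tanh} explain why the proof is short. The bound $R_i/\sigma$ makes the variance of $V_i$ small, uniformly in $\theta$. The bound $1$ lets $V_i$ inherit the exponential moment of $D_i$, so neither truncation nor Rosenthal's inequality is needed.
\end{remark}

\end{document}
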